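\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\tR}{\widetilde R}
\newcommand{\tK}{\widetilde K}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{The chromatic Smith theorem from the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite abelian $p$-group of rank $r$. The chromatic Smith
theorem says that if a finite $A$-space is $K(n+r)$-acyclic, then its fixed
set is $K(n)$-acyclic. We give a one-page proof. By the Gysin sequence, a
counterexample would force a certain factor of the $p^k$-series to divide a
power of the prime element $v_n$, which is visibly impossible. The proof uses
no Morava $E$-theory, Landweber exactness, Weierstrass preparation or
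character theory. The method also proves the chromatic Floyd inequality
directly, and extends both results to finite-dimensional complexes when
$n\ge1$. This answers a question of Balderrama and Kuhn.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $K(n)$ be the $n$th Morava $K$-theory, with $K(0)$
rational homology. A space $X$ is \emph{$K(n)$-acyclic} if $X\to *$ is a
$K(n)_*$-isomorphism. In particular, an acyclic space is nonempty. A
\emph{finite $A$-space} is a retract of a finite $A$-CW complex in the
equivariant homotopy category.

\begin{mainthm}\label{A}
Let $A$ be a finite abelian $p$-group of rank $r$, let $X$ be a finite
$A$-space, and let $n\ge0$. If $X$ is $K(n+r)$-acyclic, then $X^A$ is
$K(n)$-acyclic.
\end{mainthm}

\subsection*{Earlier proofs}
For trivial actions this is a theorem of Ravenel \cite[Theorem 2.11]{Rav84}.
For $A=C_p$ it is due to Strickland (unpublished) and to Balmer and Sanders
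\cite{BS}. The general case is due to Barthel, Hausmann, Naumann, Nikolaus,
Noel and Stapleton \cite{six}. Kuhn \cite{Kuhn} deduced it, in the form above,
from Stapleton's transchromatic character theory.

The simplest proof we know of is that of Balderrama and Kuhn \cite{BK}. It
combines the classical localization theorem with four ingredients:
\begin{enumerate}
\item[(a)] Morava $E$-theory, and Hovey's theorem that $E$-cohomology has the
same acyclics as Morava $K$-theory \cite[Lemma 2.2]{BK};
\item[(b)] the calculation of $E^*(BC_{p^k})$, its freeness over $E^*$ and over
$E^*(BC_p)$ by Weierstrass preparation, and the resulting K\"unneth theorem
\cite[Lemma 2.4]{BK};
\item[(c)] the theorem of Hovey and Sadofsky that inverting the Euler class in
$E^*(BC_p)$ gives a Landweber exact ring that is periodic of height one less
\cite[Proposition 3.2]{BK};
\item[(d)] Hovey's determination of the Bousfield class of such a Landweber
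exact theory \cite[Lemma 2.1]{BK}.
\end{enumerate}

\subsection*{What is new}
Our proof of Theorem~\ref{A} keeps the localization step and uses none of
(a)--(d). It works in the uncompleted cohomology theory that Ravenel used for
trivial actions. The one theorem about Morava $K$-theory that it quotes is a
1975 freeness theorem of Johnson and Wilson, which concerns a single height
and no group actions. This takes the place of (a) and (d).

The main simplification is that (b) and (c), which produce the drop in height,
are replaced by one exact sequence and one remark: in a domain, a divisor of a
power of a prime element $t$ is a unit or a multiple of $t$. No flatness or
finite generation is needed for the cohomology of a classifying space, and no
Euler class is inverted. All primes, all heights and all cyclic $p$-groups are
handled by the same argument.

The proof of Theorem~\ref{A} is complete at the end of \S\ref{sec:proof}. In
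\S\ref{sec:floyd} we show that the method gives more.

\begin{mainthm}\label{B}
Let $A$ be a finite abelian $p$-group of rank $r$. Suppose that $n\ge0$ and
$X$ is a finite $A$-space, or that $n\ge1$ and $X$ is a finite-dimensional
$A$-CW complex. Then
\[
\dim_{K(n)_*}K(n)_*(X^A)\ \le\ \dim_{K(n+r)_*}K(n+r)_*(X)
\]
in $\{0,1,\dots,\infty\}$. Moreover, if $X$ is $K(n+r)$-acyclic, then $X^A$ is
$K(n)$-acyclic.
\end{mainthm}

For finite $X$ this is the chromatic Floyd inequality, which Kuhn and Lloyd
\cite{KL} deduced from Theorem~\ref{A} using Jeff Smith's idempotent
construction. The finite-dimensional case appears to be new. It answers
\cite[Question 4.1]{BK} affirmatively for $n\ge1$. For $n=0$ the answer is
negative, as is noted there.

\subsection*{Borrowed ideas}
Step 2 below is the localization argument of Borel and tom Dieck
\cite[Chapter III]{tD}, used as in \cite{BK}. The factorization of the
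$p$-series in (R2) is the familiar source of blueshift in Tate cohomology
\cite{GS,HS}.

\section{Ravenel's theory}\label{sec:R}

For a based space or a spectrum $Y$, write
\[
b_m(Y)=\dim_{K(m)_*}\tK(m)_*(Y)\in\{0,1,\dots,\infty\}.
\]
This is also the dimension of the dual module $\tK(m)^*(Y)$.

Write $BP^*=\Z_{(p)}[v_1,v_2,\dots]$ using the Araki generators, and put
$v_0=p$. The $p$-series $[p](y)$ is then the formal group sum of the terms
$v_iy^{p^i}$ for $i\ge0$ \cite[Appendix A2]{Rav86}.

Fix $n\ge0$. One obtains $K(n+1)$ from $BP$ by killing all $v_i$ with
$i\neq n+1$, using the Baas--Sullivan construction, and inverting $v_{n+1}$.
Do the same, \emph{but do not kill $v_n$}. The result is a $BP$-module spectrum
$R$ (see \cite{Yos} and the proof of \cite[Theorem 2.11]{Rav84}). Its
cohomology groups are modules over
\[
D=R^*=\begin{cases}\F_p[v_n,v_{n+1}^{\pm1}]& n\ge1,\\
\Z_{(p)}[v_1^{\pm1}]& n=0.\end{cases}
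\]
Put $t=v_n$. The ring $D$ is a Noetherian domain, and
$D/t=\F_p[v_{n+1}^{\pm1}]$ is a domain. We use three properties of $R$.

\begin{enumerate}
\item[(R1)] The cofibre of multiplication by $t$ on $R$ is $K(n+1)$.
\item[(R2)] Over $D$ we have $[p](y)=y^{p^n}g(y)$ with $g(0)=t$. Also
$[p](y)\equiv v_{n+1}y^{p^{n+1}}$ modulo $t$.
\item[(R3)] If $Y$ is a finite spectrum, then $\tR^*(Y)$ is finitely generated
over $D$, and $\tR^*(Y)[1/t]$ is free over $D[1/t]$ of rank $b_n(Y)$.
\end{enumerate}

Properties (R1) and (R2) hold by construction. Finite generation in (R3)
follows by induction on cells. For $n=0$ the rest of (R3) is clear, because
$R[1/p]$ is rational. For $n\ge1$, let
$B(n)=v_n^{-1}BP/(v_0,\dots,v_{n-1})$. We quote the following result, stated
in cohomology by Spanier--Whitehead duality.

\begin{quote}
\textbf{Johnson--Wilson} \cite[Theorem 3.1]{JW}. \emph{If $Y$ is a finite
spectrum, then $\widetilde B(n)^*(Y)$ is a free module of rank $b_n(Y)$ over
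$B(n)^*=\F_p[v_n^{\pm1},v_{n+1},v_{n+2},\dots]$.}
\end{quote}

The theory $R[1/t]$ is obtained from $B(n)$ by killing
$v_{n+2},v_{n+3},\dots$ and inverting $v_{n+1}$. That sequence is regular on a
free module, so the Baas--Sullivan exact sequences give
$\tR^*(Y)[1/t]=\widetilde B(n)^*(Y)\otimes_{B(n)^*}D[1/t]$. This proves (R3).

Property (R3) applies to homotopy retracts of finite complexes, because their
suspension spectra are finite.

\section{Proof of Theorem \ref{A}}\label{sec:proof}

If $A=C\times A'$, then $X^C$ is a finite $A'$-space and $X^A=(X^C)^{A'}$. By
induction on $r$, we may therefore assume that $A=C\subset S^1$ is cyclic of
order $p^k$, with $k\ge1$. Replacing $X$ by its unreduced suspension, we may
also assume that $X$ is based, and is a based retract of a finite $C$-CW
complex. (The suspension of $\emptyset$ is $S^0$.) Put $F=X^C$. We suppose
that
\[
b_{n+1}(X)=0\qquad\text{and}\qquad b_n(F)>0,
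\]
and derive a contradiction.

Let $x\in BP^2(\CP)$ be the Euler class of the universal line bundle $L$ on
$\CP=BS^1$. Put
\[
e=[p^{k-1}](x),\qquad \gamma=g(e)\in D[[x]],\qquad\text{so that}\qquad
[p^k](x)=e^{p^n}\gamma\ \text{ over }D.
\]
For a based $C$-space $Z$, let $H(Z)=\tR^*(EC_+\wedge_C Z)$. This is a module
over $BP^*(BC)$, and hence over $BP^*(\CP)=BP^*[[x]]$.

\medskip\noindent\textbf{Step 1.} \emph{$H(X)=0$.}

By (R1), $t$ acts invertibly on $\tR^*(X)$. By (R3), this module is therefore
both free over $D[1/t]$ and finitely generated over $D$, so it is zero. Since
$EC_+\wedge_C X$ is a homotopy colimit of copies of $X$, we get $H(X)=0$.

\medskip\noindent\textbf{Step 2.} \emph{For some $N$, the image of
$H(X)\to H(F)$ contains $e^NH(F)$.}

This statement passes to retracts, so let $X$ be a finite-dimensional $C$-CW
complex. The skeletal quotients of $X/F$ are wedges of spaces
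$\Sigma^i(C/C')_+$ with $C'\ne C$. The class $e$ is the Euler class of
$L^{\otimes p^{k-1}}$, which is trivial on each such $BC'$. So $e$ kills $H$ of
each skeletal quotient, and $e^N$ kills $H(X/F)$ for $N=\dim X+1$. The claim
follows from the long exact sequence of the pair $(X,F)$.

\medskip\noindent\textbf{Step 3.} \emph{For some $j$, the series $\gamma$
divides $t^je^N$ in $D[[x]]$.}

Put $M=\tR^*(F)$. The space $BC$ is the circle bundle of $L^{\otimes p^k}$ over
$\CP$. Its Gysin sequence, in the $BP$-module theory
$\tR^*((-)_+\wedge F)$, contains the exact piece
\begin{equation}\label{gysin}
M[[x]]\xrightarrow{\ [p^k](x)\ }M[[x]]\longrightarrow H(F).
\end{equation}
By Steps 1 and 2, $e^N$ kills $H(F)$. Hence $e^Nm\in\gamma\, M[[x]]$ for every
$m\in M$. From here on we forget the grading.

Since $b_n(F)>0$, (R3) gives a linear surjection $M[1/t]\to D[1/t]$. As $M$ is
finitely generated, we can clear denominators to get a $D$-linear map
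$\lambda\colon M\to D$ and an element $m$ with $\lambda(m)=t^j$. Apply
$\lambda$ coefficientwise to the relation $e^Nm\in\gamma\, M[[x]]$.

\medskip\noindent\textbf{Step 4.} \emph{This is impossible.}

By (R2), $\gamma=t+ew$ for some $w\in D[[x]]$. So
$t^{j+N}\equiv t^je^N(-w)^N$ modulo $\gamma$, and Step 3 shows that
\[
\gamma\ \text{ divides }\ t^{j+N}.
\]
But $t$ is a prime element of the domain $D[[x]]$, so $\gamma$ is a unit or a
multiple of $t$. It is not a unit, because its constant term is $t$. It is not
a multiple of $t$, because it divides $[p^k](x)$, which is nonzero modulo $t$
by (R2). This contradiction proves Theorem~\ref{A}. \qed

\section{Proof of Theorem \ref{B}}\label{sec:floyd}

We keep the notation $C$, $x$, $e$, $\gamma$, $H$ of \S\ref{sec:proof}, but
drop the assumptions on $b_{n+1}(X)$ and $b_n(F)$. Thus $X$ is a based retract
of a finite $C$-CW complex or, if $n\ge1$, a based finite-dimensional $C$-CW
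complex, and $F=X^C$. Step 2 holds in both cases. We will prove that
\begin{equation}\label{floyd}
b_n(F)\le b_{n+1}(X).
\end{equation}
Induction on $r$ then gives $b_n(X^A)\le b_{n+r}(X)$ for based $A$-spaces of
either kind. Applying this to $X_+$ and to the unreduced suspension of $X$
gives the two assertions of Theorem~\ref{B}.

By (R1), $H(X)/tH(X)$ is a $K(n+1)^*$-submodule of
$V=\tK(n+1)^*(EC_+\wedge_CX)$. Let $h(X)$ be its dimension. We bound $h(X)$
above and below.

\begin{lem}\label{upper}
$h(X)\le 2p^{k(n+1)}\,b_{n+1}(X)$.
\end{lem}

\begin{proof}
The Gysin sequence of $L$ embeds $V/xV$ in $\tK(n+1)^*(S^1_+\wedge_CX)$. The
circle has one free $C$-cell in each of the dimensions $0$ and $1$, so there
is a cofibre sequence $X\to S^1_+\wedge_CX\to\Sigma X$. Hence
$\dim V/xV\le2b_{n+1}(X)$. In $K(n+1)^*(BC)$ we have $[p^k](x)=0$, so
$x^{p^{k(n+1)}}=0$ by (R2). Filtering $V$ by powers of $x$ gives
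$\dim V\le 2p^{k(n+1)}b_{n+1}(X)$.
\end{proof}

The \emph{rank} of a $D$-module is its dimension after tensoring with the
fraction field of $D$. The next lemma is the only place where the hypothesis
$n\ge1$ is used.

\begin{lem}\label{finite}
Let $d\le b_n(F)$ be a nonnegative integer. There is a based map $Y\to F$,
with $\Sigma^\infty Y$ a finite spectrum, such that the image of
$\tR^*(F)\to\tR^*(Y)$ has rank at least $d$.
\end{lem}

\begin{proof}
If $X$ is a retract of a finite complex, take $Y=F$ and use (R3).

Otherwise $n\ge1$ and $F$ is finite-dimensional. Choose $d$ independent
homogeneous classes in $\tK(n)_*(F)$. They come from a finite subcomplex $Y$.
Choose dual classes $\alpha_1,\dots,\alpha_d\in\tK(n)^*(F)$. Their
restrictions to $Y$ are independent.

Each $\alpha_i$ is a map from $\Sigma^\infty F$ to a suspension of $K(n)$, and
it lifts to the connective cover of its target. Since $n\ge1$, each homotopy
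group of this cover is finite, so the cover has a CW model with finite
skeleta. By cellular approximation, $\alpha_i$ factors through a finite
spectrum $W_i$. Put $W=W_1\times\dots\times W_d$. The composite
\[
f\colon\Sigma^\infty Y\longrightarrow\Sigma^\infty F\longrightarrow W
\]
is a map of finite spectra, and it has rank at least $d$ in
$K(n)$-cohomology. By the long exact sequence, this rank is
\[
\tfrac12\bigl(b_n(Y)+b_n(W)-b_n(\operatorname{cofibre}f)\bigr).
\]
By (R3), the same formula gives the rank of $f^*$ in $R$-cohomology. Since
$f^*$ factors through $\tR^*(F)$, the lemma follows.
\end{proof}

\begin{lem}\label{lower}
$b_n(F)\le h(X)$.
\end{lem}

\begin{proof}
Take $d$ and $Y$ as in Lemma~\ref{finite}, let $C$ act trivially on $Y$, and
put $M=\tR^*(Y)$. It suffices to show that $d\le h(X)$.

First, $[p^k](x)$ acts injectively on $M[[x]]$. To see this, let $T\subset M$
be the $t$-power torsion. On $(M/T)[[x]]$ the series acts injectively, because
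its lowest nonzero coefficient is a power of $t$. The filtration
$T\supset tT\supset\cdots$ is finite, and on each $(t^iT/t^{i+1}T)[[x]]$ the
series acts as a unit times a power of $x$. This proves injectivity. The Gysin
sequence \eqref{gysin} for $Y$ is therefore short exact:
\[
H(Y)=M[[x]]\big/[p^k](x)M[[x]].
\]

Next, let $\OO$ be the localization of $D[[x]]/(\gamma)$ at the prime ideal
$(t,x)$. (For $k=1$, a completed version of this ring underlies the
calculation in \cite[Proposition 3.2]{BK}.) Since $t$ is prime in $D[[x]]$ and
does not divide $\gamma$, it is not a zero divisor in $\OO$. Moreover, in $\OO$
we have $x\mid e\mid t$. So $\OO$ is a Noetherian local ring whose maximal ideal
is generated by the non-nilpotent element $x$. It is therefore a discrete
valuation ring, and $e\ne0$ in $\OO$. The map $D\to\OO$ is injective, because
$t\neq0$ in $\OO$ and the elements of $D\smallsetminus tD$ become units.

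Choose $D$-independent elements $m_1,\dots,m_d\in M$ that come from
$\tR^*(F)$. As $M$ is finitely generated, there is a $D$-linear map
$\lambda\colon M\to D^d$ such that the $\lambda(m_i)$ are independent.
Applying $\lambda$ coefficientwise gives a $D$-linear map
\[
H(X)\longrightarrow H(Y)=M[[x]]\big/[p^k](x)M[[x]]\longrightarrow\OO^d.
\]
Let $P$ be the $\OO$-span of its image. By Step 2, $P$ contains the $d$
independent vectors $e^N\lambda(m_i)$, so $P$ is free of rank $d$. Thus $P/xP$
has dimension $d$ over the field $\OO/x$. Since $t\in x\OO$, this vector space
is spanned by the image of $H(X)/tH(X)$. Hence $d\le h(X)$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} give $b_n(F)\le c\,b_{n+1}(X)$, where
$c=2p^{k(n+1)}$ does not depend on $X$. We remove the constant by the usual
tensor power trick. The smash power $X^{\wedge s}$, with the diagonal action,
satisfies the same hypothesis as $X$ and has fixed set $F^{\wedge s}$. By the
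K\"unneth theorem for Morava $K$-theory,
\[
b_n(F)^s\le c\,b_{n+1}(X)^s\qquad\text{for all }s\ge1.
\]
Taking $s$th roots and letting $s\to\infty$ proves \eqref{floyd}, and with it
Theorem~\ref{B}. \qed

\end{document}
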